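\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\varep}{\varepsilon}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\fin}{FIN}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The infinite-dimensional $\mathrm{FIN}_{\pm k}$ theorem]
{A short proof of the infinite-dimensional $\mathrm{FIN}_{\pm k}$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kawach's approximate Ramsey theorem for Souslin
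measurable colourings of infinite block sequences in $\mathrm{FIN}_{\pm k}$.
Grouping the terms of a block sequence in pairs reduces the theorem to an exact
one, with error $1$ from the start. The exact theorem is also proved in full,
from Ellis' lemma on idempotents and Nikodym's theorem on the property of Baire.
\end{abstract}

\maketitle

\section{Introduction}

Gowers \cite{G} showed that a real-valued Lipschitz function on the unit sphere
of $c_0$ has arbitrarily small oscillation on the sphere of a suitable
infinite-dimensional subspace. Behind this fact is an approximate Ramsey theorem
for integer-valued vectors, which Kawach \cite{Ka} extended from colourings of
vectors to colourings of infinite block sequences. In this note we give a
simpler proof of Kawach's result (Theorem \ref{main} below).

We begin with notation. Let $G$ be the group of finitely supported maps
$p:\omega\to\Z$, with the norm $\|p\|:=\max_n|p(n)|$. Integers $k,r\geq 1$ are
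fixed throughout, $r$ is identified with $\{0,\dots,r-1\}$, and
$\fin_{\pm k}:=\{p\in G:\|p\|=k\}$. For non-zero vectors, $p<q$ means
$\max\supp p<\min\supp q$. A \emph{block sequence} is a finite or infinite
$<$-increasing sequence in $\fin_{\pm k}$. The \emph{tetris operation} $T$ and
its negative $R$ are the maps of $G$ given by
$$(Tp)(n):=p(n)-\sgn p(n),\qquad Rp:=-Tp.$$
Both are odd, $1$-Lipschitz and additive on disjointly supported vectors, and
neither enlarges supports. The span $\langle P\rangle_{\pm k}$ of a block
sequence $P=(p_n)_{n<\omega}$ consists of the vectors
\begin{equation}\label{span}
\sum_{n\in I}\varep_nT^{j_n}p_n,
\end{equation}
where $I\subseteq\omega$ is finite and non-empty, $\varep_n=\pm1$,
$0\leq j_n<k$ and $\min_{n\in I}j_n=0$.

\begin{thm}[Gowers]\label{gowers}
If $c:\fin_{\pm k}\to r$, then for some $i<r$ and some infinite block sequence
$P$, each member of $\langle P\rangle_{\pm k}$ is within distance $1$ of a
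vector of colour $i$.
\end{thm}

Write $\fin_{\pm k}^{[\infty]}$ for the space of infinite block sequences. It
carries the \emph{metrizable topology}, in which a basic open set prescribes
finitely many initial terms. Its \emph{Souslin measurable} subsets are those
generated from the open sets by Boolean operations and the Souslin operation
$$(\X_s)_{s\in\omega^{<\omega}}\mapsto
\bigcup_{x\in\omega^\omega}\bigcap_{n<\omega}\X_{x\res n},$$
and a colouring is Souslin measurable when its colour classes are. Let
$\langle P\rangle_{\pm k}^{[\infty]}$ be the set of infinite block sequences
with all terms in $\langle P\rangle_{\pm k}$. For
$\X\subseteq\fin_{\pm k}^{[\infty]}$, let $(\X)_1$ consist of the infinite block
sequences $(q_n)$ for which some $(q_n')\in\X$ satisfies $\|q_n-q_n'\|\leq1$ for
all $n$.

\begin{thm}[Kawach {\cite[Theorem 1.2]{Ka}}]\label{main}
If $c:\fin_{\pm k}^{[\infty]}\to r$ is Souslin measurable, then some $i<r$ and
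some $P\in\fin_{\pm k}^{[\infty]}$ satisfy
$$\langle P\rangle_{\pm k}^{[\infty]}\subseteq\left(c^{-1}\{i\}\right)_1.$$
\end{thm}

The proof in \cite{Ka} starts from a monochromatic tree which branches according
to an ultrafilter of Kanellopoulos \cite{K}. Signs are handled by the
\emph{subsymmetry} of this ultrafilter, a property which supplies approximating
vectors but does not control their supports. The tree is therefore enlarged to
be closed under an auxiliary operation, and an approximating branch is built by
a recursion with several cases. This gives error $4$, so the argument is run in
$\fin_{\pm4k}$ and then scaled down. The later extension to variable words in
\cite{Ka2} also ends by scaling down a larger error.

We avoid all of these steps by means of the estimate
\begin{equation}\label{swap}
\|(x+Ry)+(Rx+y)\|=\|(x-Tx)+(y-Ty)\|\leq1\qquad(x<y).
\end{equation}
It says that, up to error $1$, the sign of $x+Ry$ can be changed by moving $R$
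from one summand to the other. So we first find $(x_n)$ which is exactly
homogeneous for sums formed with powers of $R$ and no further signs, and then
take
$$p_n:=x_{2n}+Rx_{2n+1}.$$
The approximating sequence is then given term by term by a formula.

Most of the ingredients are known. The use of $-T$ comes from \cite{K}, and
\eqref{swap} is the reason why the ultrafilter used there is subsymmetric
(compare \cite[Lemma 11]{K}). In the finite setting, Tyros \cite{Ty} similarly
uses alternating blocks to trade a change of sign for a small perturbation. A
deduction of Theorem \ref{gowers} from its unsigned version and Ellentuck's
theorem is proposed in \cite{P}, and unsigned pairs $x_{2n}+Tx_{2n+1}$ serve a
different purpose in \cite{Hu}. The exact statement that we need is a form of
Todorcevic's theorem on block sequences of non-negative vectors \cite{T}, and is
implicit in \cite[Corollary 2.5 and Lemma 4.1]{Ka}. Our contribution is to build
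\eqref{swap} into the block sequence rather than into the ultrafilter, so that
Theorem \ref{main} follows from the exact statement at once.

Section 2 proves the exact statement. Section 3 contains the pairing lemma,
which replaces subsymmetry together with Lemmas 3.1, 4.3 and 4.4 of \cite{Ka}.
Section 4 combines the two and derives the relative form of the theorem. Besides
the basic algebra of ultrafilters, the proof quotes only two classical facts,
both of which also underlie \cite{Ka}.
\begin{itemize}
\item \emph{Ellis' lemma} \cite[Theorem 2.5]{HS}: a non-empty compact Hausdorff
semigroup in which every map $x\mapsto x+y$ is continuous has an idempotent.
\item \emph{Nikodym's theorem} \cite[Corollary 29.14]{Ke}: in any topological
space, the field of sets with the property of Baire is closed under the Souslin
operation.
\end{itemize}

\section{An exact Ramsey theorem for block sequences in $\fin_{\pm k}$}

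For $X=(x_n)\in\fin_{\pm k}^{[\infty]}$, let $\langle X\rangle_R$ be the set of
sums $\sum_{n\in I}R^{j_n}x_n$, with $I$ and $j_n$ as in \eqref{span}. Allowing
$j_n=k$ gives the same set, because $R^kx_n=0$. Since $R^j=(-1)^jT^j$, we have
$\langle X\rangle_R\subseteq\langle X\rangle_{\pm k}$. Let
$\langle X\rangle_R^{[\infty]}$ be the set of infinite block sequences with all
terms in $\langle X\rangle_R$. The aim of this section is to make this set
monochromatic.

Note that if $q,q'$ in the span of a block sequence $(p_n)$ are written as in
\eqref{span}, with index sets $I,I'$, then
\begin{equation}\label{order}
q<q'\implies\max I<\min I'.
\end{equation}
Indeed, choose $a_0<a_1<\cdots$ with $|p_n(a_n)|=k$. Then
$a_{\max I}\in\supp q$ and $a_{\min I'}\in\supp q'$.

Let $\beta G$ be the compact space of ultrafilters on $G$, and abbreviate
$\{p:\varphi(p)\}\in\V$ to $(\V p)\,\varphi(p)$. Addition and $R$ extend to
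$\beta G$ by
$$A\in\V+\W\iff(\V p)(\W q)\ p+q\in A,\qquad
A\in R\V\iff(\V p)\ Rp\in A.$$
This addition is associative, and the maps $\V\mapsto\V+\W$ and $\V\mapsto R\V$
are continuous \cite[Chapters 3 and 4]{HS}. Let $\Gamma_j$ be the closed set of
ultrafilters which contain
$$F_{j,m}:=\{p\in G:\|p\|=j\text{ and }p(n)=0\text{ for all }n<m\}$$
for every $m$. If $\W\in\Gamma_j$, then $\W$-almost every vector is supported
beyond any given one. Hence for $\V\in\Gamma_i$ and $\W\in\Gamma_j$,
\begin{equation}\label{hom}
\V+\W\in\Gamma_{\max(i,j)}\quad\text{and}\quad R(\V+\W)=R\V+R\W.
\end{equation}
The first lemma is Gowers' construction of idempotents \cite{G}, applied to $R$
as in \cite[Lemma 4]{K}.

\begin{lem}\label{ultra}
There are $\U_j\in\Gamma_j$ $(j<\omega)$ such that $R\U_{j+1}=\U_j$ and
$\U_i+\U_j=\U_{\max(i,j)}$ for all $i,j$.
\end{lem}

\begin{proof}
Let $\U_0$ be principal at $0$, so that $R\U_0=\U_0$. Given $\U_0,\dots,\U_j$,
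put
$$K:=\{\W\in\Gamma_{j+1}:R\W=\U_j\}.$$
This set is closed. As $R$ maps $F_{j+1,m}$ onto $F_{j,m}$, the sets
$F_{j+1,m}\cap R^{-1}(A)$ with $m<\omega$ and $A\in\U_j$ generate a proper
filter, and any ultrafilter extending it lies in $K$. By \eqref{hom} and the
equations $\U_j+\U_j=\U_j+R\U_j=R\U_j+\U_j=\U_j$, the sets $K+K$, $K+\U_j$ and
$\U_j+K$ are contained in $K$. Thus $K+\U_j$ is a non-empty compact semigroup,
and Ellis' lemma gives an idempotent $\W$ in it. Note that $\W+\U_j=\W$. So
$$\U_{j+1}:=\U_j+\W=\U_j+\W+\U_j$$
is an idempotent in $K$. It absorbs $\U_0,\dots,\U_j$ on both sides, because
$\U_j$ does.
\end{proof}

From now on $\U:=\U_k$. The next definition is a convenient way to describe the
branches of a $\U$-tree in the sense of Blass \cite{B}.

\begin{defi}
A \emph{rule} is a map $\tau$ which assigns a set $\tau(s)\in\U$ to every finite
block sequence $s$, including the empty one. We write $[s,\tau]$ for the set of
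$Q=(q_n)\in\fin_{\pm k}^{[\infty]}$ which extend $s$ and satisfy
$q_n\in\tau(Q\res n)$ for all $n\geq|s|$. We say that $s$ \emph{forces} $\X$ if
$[s,\tau]\subseteq\X$ for some rule $\tau$.
\end{defi}

Each $[s,\tau]$ is non-empty, since $\U\in\Gamma_k$. If $[s,\tau]$ meets
$[t,\rho]$ and $|s|\leq|t|$, their intersection is $[t,\tau\cap\rho]$, where
rules are intersected pointwise. It follows that the sets forced by a fixed $s$
form a proper filter, and that the sets $[s,\tau]$ are a base for a topology.
This \emph{$\U$-topology} contains the metrizable one, as the constant rule $G$
shows. The following lemma is the part of the ultra-Ellentuck theorem
(Louveau \cite{L}, Todorcevic \cite[Chapter 7]{T}) that we need.

\begin{lem}\label{rule}
If $c:\fin_{\pm k}^{[\infty]}\to r$ is Souslin measurable, then $\varnothing$
forces $c^{-1}\{i\}$ for some $i<r$.
\end{lem}

\begin{proof}
We work in the $\U$-topology. We first claim that every $s$ forces either a
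given open set $O$ or its complement. If $(t,p)$ forces $O$ for $\U$-almost all
$p$, then $t$ forces $O$: take the rule which assigns to $t$ the set of these
$p$, and agrees from each such $(t,p)$ onwards with a rule witnessing that
$(t,p)$ forces $O$. As $\U$ is an ultrafilter, there is therefore a rule $\rho$
such that, whenever $t$ does not force $O$ and $p\in\rho(t)$, the sequence
$(t,p)$ does not force $O$. Now suppose that $s$ does not force $O$, and let
$Q\in[s,\rho]$. No $Q\res n$ with $n\geq|s|$ forces $O$, whereas all long enough
initial segments of a member of $O$ do. Hence $[s,\rho]$ misses $O$, proving the
claim.

By Nikodym's theorem, every colour class has the property of Baire. So there are
open sets $O_i$ and dense open sets $D_m$ such that, with
$D:=\bigcap_{m<\omega}D_m$,
$$c^{-1}\{i\}\cap D=O_i\cap D\qquad(i<r).$$
No $s$ forces the complement of a dense set, so the claim gives rules $\tau_s$
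with $[s,\tau_s]\subseteq D_{|s|}$. Put
$\tau(t):=\bigcap_{m\leq|t|}\tau_{t\res m}(t)$. Each $Q\in[\varnothing,\tau]$
lies in $[Q\res m,\tau_{Q\res m}]\subseteq D_m$ for every $m$, so $\varnothing$
forces $D$. Since the $O_i$ cover $D$, the sequence $\varnothing$ cannot force
all of their complements. By the claim it forces some $O_i$, and so it forces
$O_i\cap D\subseteq c^{-1}\{i\}$.
\end{proof}

It remains to pass from a rule to a block sequence, which we do by a recursion
of the Galvin--Glazer type.

\begin{lem}\label{build}
For every rule $\tau$ there is $X\in\fin_{\pm k}^{[\infty]}$ with
$\langle X\rangle_R^{[\infty]}\subseteq[\varnothing,\tau]$.
\end{lem}

\begin{proof}
Given a finite block sequence $s$ and $v\in G$ with $\|v\|\leq k$, call the pair
$(s;v)$ \emph{good} if
$$(\U_j\,q)\ v+q\in\tau(s)\quad\text{for every $j$ with }\max(\|v\|,j)=k.$$
Every pair $(s;0)$ is good, since $\tau(s)\in\U_k$. If $(s;v)$ is good and
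$\|v\|=k$, then the case $j=0$ gives $v\in\tau(s)$.

Moreover, if $(s;v)$ is good and $l<k$, then $(s;v+R^lx)$ is good for
$\U$-almost all $x$. Indeed, $\|v+R^lx\|=\max(\|v\|,k-l)$ for almost all $x$.
For each of the finitely many $j$ with $\max(\|v\|,k-l,j)=k$, we have
$$(\U x)(\U_j\,q)\ v+R^lx+q\in\tau(s),$$
because $R^l\U+\U_j=\U_{\max(k-l,j)}$ and $(s;v)$ is good.

Choose $x_0<x_1<\cdots$ in $\fin_{\pm k}$ as follows. There are only finitely
many good pairs $(s;v)$ in which $v$ and all terms of $s$ are supported in
$E_n:=\bigcup_{m<n}\supp x_m$. Take $x_n$, supported beyond $E_n$, so that
$(s;v+R^lx_n)$ is good for all of these pairs and all $l<k$.

Let $Q=(q_m)\in\langle X\rangle_R^{[\infty]}$. Fix $m$, put $s:=Q\res m$, and
write $q_m=\sum_{n\in I}R^{j_n}x_n$ with all $j_n<k$. By \eqref{order}, the
terms of $s$ are supported in $E_{\min I}$. Start from the good pair $(s;0)$ and
add the summands of $q_m$ from left to right. By the choice of the $x_n$, the
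pair stays good at each step. Thus $(s;q_m)$ is good, and $q_m\in\tau(s)$.
\end{proof}

Lemmas \ref{rule} and \ref{build} together give the exact theorem.

\begin{cor}\label{exact}
Every Souslin measurable $c:\fin_{\pm k}^{[\infty]}\to r$ is constant on
$\langle X\rangle_R^{[\infty]}$ for some $X\in\fin_{\pm k}^{[\infty]}$.
\end{cor}

\section{Paired block sequences}

The following lemma is the only place where an approximation is made. It
involves neither the colouring nor the ultrafilter.

\begin{lem}\label{pair}
Let $X=(x_n)\in\fin_{\pm k}^{[\infty]}$ and $p_n:=x_{2n}+Rx_{2n+1}$. Then
$P=(p_n)$ is a block sequence, and
$$\langle P\rangle_{\pm k}^{[\infty]}\subseteq
\bigl(\langle X\rangle_R^{[\infty]}\bigr)_1.$$
\end{lem}

\begin{proof}
Put
$$p_n^{(1)}:=p_n=x_{2n}+Rx_{2n+1},\qquad p_n^{(-1)}:=Rx_{2n}+x_{2n+1}.$$
Both vectors have norm $k$ and are supported in
$S_n:=\supp x_{2n}\cup\supp x_{2n+1}$, and $\max S_n<\min S_{n+1}$. In
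particular, $P$ is a block sequence. By \eqref{swap},
$$\|\delta p_n-p_n^{(\delta)}\|\leq1\qquad(\delta=\pm1).$$

Let $q\in\langle P\rangle_{\pm k}$ be written as in \eqref{span}, and put
$\delta_n:=(-1)^{j_n}\varep_n$. Then
$$q=\sum_{n\in I}R^{j_n}(\delta_np_n),\qquad\text{and we set}\qquad
q':=\sum_{n\in I}R^{j_n}p_n^{(\delta_n)}.$$
The $n$th summands of $q$ and $q'$ are supported in $S_n$, and they are within
distance $1$ of each other because $R$ is $1$-Lipschitz. Hence $\|q-q'\|\leq1$.
The $n$th summand of $q'$ is
$$R^{j_n}x_{2n}+R^{j_n+1}x_{2n+1}\quad\text{or}\quad
R^{j_n+1}x_{2n}+R^{j_n}x_{2n+1},$$
and some $j_n$ is $0$, so $q'\in\langle X\rangle_R$.

Now apply this to each term of a sequence
$(q_m)\in\langle P\rangle_{\pm k}^{[\infty]}$. By \eqref{order}, the index sets
$I_m$ of the $q_m$ satisfy $\max I_m<\min I_{m+1}$. As $q_m'$ is supported in
$\bigcup_{n\in I_m}S_n$, we get $q_m'<q_{m+1}'$. So
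$(q_m')\in\langle X\rangle_R^{[\infty]}$, and $\|q_m-q_m'\|\leq1$ for all $m$.
\end{proof}

\section{The proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{exact} gives $X$ and $i<r$ with
$\langle X\rangle_R^{[\infty]}\subseteq c^{-1}\{i\}$. The sequence $P$ of
Lemma \ref{pair} then satisfies
\[\langle P\rangle_{\pm k}^{[\infty]}\subseteq
\bigl(\langle X\rangle_R^{[\infty]}\bigr)_1\subseteq
\left(c^{-1}\{i\}\right)_1.\qedhere\]
\end{proof}

The relative form of the theorem \cite[Theorem 4.5]{Ka} follows without
repeating the proof. Here and below we use that continuous preimages of Souslin
measurable sets are Souslin measurable, since taking preimages commutes with the
operations that generate them.

\begin{cor}
Given $B=(b_n)\in\fin_{\pm k}^{[\infty]}$, the sequence $P$ in Theorem
\ref{main} can be chosen in $\langle B\rangle_{\pm k}^{[\infty]}$.
\end{cor}

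\begin{proof}
For $\|p\|\leq k$ put $\Theta p:=\sum_n\sgn(p(n))\,T^{k-|p(n)|}b_n$. At a
coordinate where $b_n$ has value $a\neq0$, the value of $\Theta p$ is
$\sgn(a)\,(T^{k-|a|}p)(n)$. So $\Theta$ is odd, $1$-Lipschitz and additive on
disjointly supported vectors, and it commutes with $T$. Applied termwise, it
maps $\fin_{\pm k}^{[\infty]}$ continuously into
$\langle B\rangle_{\pm k}^{[\infty]}$. Let $i$ and $Y=(y_n)$ be given by Theorem
\ref{main} for $c\circ\Theta$, and put $P:=\Theta Y$.

Given $Q\in\langle P\rangle_{\pm k}^{[\infty]}$, replace $\Theta y_n$ by $y_n$
in the expression \eqref{span} for each term. By \eqref{order} this yields
$Z\in\langle Y\rangle_{\pm k}^{[\infty]}$, and $\Theta Z=Q$. Some block sequence
$Z'$ with $c(\Theta Z')=i$ is termwise within distance $1$ of $Z$, and then
$\Theta Z'$ is termwise within distance $1$ of $Q$.
\end{proof}

We end by relating Theorem \ref{main} to its unsigned counterpart.

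\begin{rem}
Let $\fin_k$ be the set of non-negative vectors in $\fin_{\pm k}$, and define
$\langle Y\rangle_k$ by taking all $\varep_n=1$ in \eqref{span}. Todorcevic
\cite[Chapter 5]{T} proved that every Souslin measurable finite colouring of
$\fin_k^{[\infty]}$ is constant on $\langle Y\rangle_k^{[\infty]}$ for some
$Y\in\fin_k^{[\infty]}$. A reader who grants this can obtain Corollary
\ref{exact} without the three lemmas of Section 2. For non-negative $p$ put
$$(\theta p)(n):=(-1)^{p(n)}p(n).$$
The map $\theta$ preserves supports and norms, is additive on disjointly
supported vectors, and satisfies $\theta T=R\theta$. Applied termwise, it is
continuous and maps $\langle Y\rangle_k^{[\infty]}$ onto
$\langle\theta Y\rangle_R^{[\infty]}$. So it suffices to apply Todorcevic's
theorem to $c\circ\theta$ and take $X:=\theta Y$.

That theorem follows from Gowers' pigeonhole principle for $\fin_k$ by the
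abstract Ellentuck theorem, and Hubi\v{c}ka \cite{Hu} has recently proved the
pigeonhole principle combinatorially. Lemma \ref{pair} therefore also yields a
proof of Theorem \ref{main} without ultrafilters.
\end{rem}

\end{document}
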